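\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Optimal error estimate for the Rayleigh gas with annihilation\\ on all polynomial time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tagged point particle moves in an ideal gas of hard spheres of radius $\eps$ in $\R^3$, each of which is annihilating with probability $\alpha\in[0,1]$. We prove that, in the Boltzmann--Grad scaling, its law stays within $C\eps$ in $L^1$ of the solution of the linear Boltzmann equation with annihilation. The bound holds up to time $\eps^{-\gamma}$ for every $\gamma$, and for all times if $\alpha\ge\eps^\gamma$. The order $\eps$ is optimal for every $\alpha<1$, and the initial datum needs only finitely many velocity moments. Recollisions are abundant on these time scales. We control their effect by showing that the particle system loses its memory.
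\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the ideal Rayleigh gas with annihilation of Nota, Winter and Lods \cite{NWL}. A tagged point particle moves among hard spheres of radius $\eps$ and of the same mass. The spheres have density $\mu\eps^{-2}$ and Maxwellian velocities, and they do not interact with one another. Each is annihilating with probability $\alpha$ and elastic otherwise. As $\eps\to0$, the law $f_\eps$ of the tagged particle approaches the solution of
\begin{equation}\label{eq:B}
\partial_tf+v\cdot\nabla_xf+\mu\lambda(v)f=\mu(1-\alpha)\int_{\R^3}k(v',v)f(v')\,dv' .
\end{equation}
Here $\lambda(v)=\int k(v,v')\,dv'$ is the collision frequency and, at unit temperature,
\begin{equation}\label{eq:k}
k(v,v')=\frac{e^{-(v'\cdot\omega)^2/2}}{\sqrt{2\pi}\,|v-v'|},\qquad \omega=\frac{v-v'}{|v-v'|}.
\end{equation}

For $\alpha=0$, derivations of \eqref{eq:B} on bounded time intervals go back to \cite{BLLS,S}; see \cite{MST} for more general backgrounds. The main theorem of \cite{NWL} covers all $\alpha$ and bounds the $L^1$ error by
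\[
C\big[\eps^\kappa t+\eps^{r-\kappa_0}(t+t^2)+\eps^{r-2\kappa_0}(t^{5/2}+t^{7/2})\big],\qquad \kappa<\kappa_0,\quad r<\tfrac13 .
\]
This gives any rate below $\eps^{1/9}$ at fixed times, and convergence up to time $\eps^{-s}$ for $s<2/33$. For $\alpha=0$, on the torus and with a general background, Matthies and Syntaka \cite{MS} obtain the error $\eps^a$ up to time $\eps^{-(11-52a)/103}$, for $a<11/52$.

Longer times have been reached for the Lorentz gas, where the obstacles are fixed. Lutsko and T\'oth \cite{LT} couple it exactly to the Boltzmann process for $t\ll\eps^{-1}$ and prove an invariance principle for $t\ll\eps^{-2}|\log\eps|^{-2}$; see also \cite{MW}. They point out that beyond $\eps^{-2}$ recollision patterns of every complexity occur, so that their method stops there. For an interacting background see \cite{BGS,F}, and for a free gas in a mean field regime see \cite{BL}.

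Here we prove that the error is $O(\eps)$, which is optimal, up to any time polynomial in $1/\eps$. For every fixed $\alpha>0$ the estimate is uniform in time. For $\alpha=0$ we do not obtain uniformity in time (cf.\ Section~\ref{s:out}).

The proof does not try to show that recollisions are absent. We compare the particle system with a Markov chain in which the gas is resampled at regular times. Each resampling changes the law by about $\eps^2$, and by symmetry these errors accumulate only logarithmically, provided the system mixes. Mixing is the main point. The tagged particle may be caught in a cluster of obstacles that it has already met. We show that an arbitrary cluster can be dismantled by grazing collisions, at a cost in probability which is small compared with the rarity of the cluster.

The description of the gas by the obstacles actually met is due to Gallavotti \cite{G}, and we use it in the form of the exploration process of \cite{LT}. We also use Doeblin's splitting \cite{Nu}, Lindeberg's replacement method, and the convexity of the moment of inertia of a hard sphere system, as in \cite{I}.

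\section{The model and main results}

Rescaling space, time and velocity reduces the problem to $\mu=1$ and unit temperature, with $\eps$ replaced by $\mu\eps$. We adopt these units, and write $\M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\jb v=(1+|v|^2)^{1/2}$.

\begin{definition}[Rayleigh gas with annihilation]
The initial state $(X_0,V_0)$ of the tagged particle has a probability density $f_0$ on $\R^6$. Given this state, the centres and velocities $(c,w)$ of the obstacles form a Poisson process of intensity
\[
\nu(dc\,dw)=\eps^{-2}\M(w)\,dc\,dw
\]
on $\{|c-X_0|>\eps\}$. Each obstacle is independently annihilating with probability $\alpha$. All particles move freely until $c=X+\eps\omega$ for some obstacle and some unit vector $\omega$. If that obstacle is elastic, it exchanges the $\omega$-component of its velocity with the tagged particle. Otherwise the tagged particle passes to the absorbing state $\mathbb A$.
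\end{definition}

This is the model of \cite{NWL}. As recalled there, the dynamics is almost surely well defined, with finitely many collisions in finite time. Let $f_\eps(t)$ be the law of the tagged particle on $\X=\R^6\cup\{\mathbb A\}$. Let $f(t)$ be the solution of \eqref{eq:B} with datum $f_0$, with the missing mass placed at $\mathbb A$.

\begin{theorem}\label{th:main}
There are absolute constants $C$ and $q$ with the following property. For every $\gamma\ge1$ there is $\eps_\gamma>0$ such that, for all $\eps\le\eps_\gamma$, $\alpha\in[0,1]$ and $f_0$,
\[
\|f_\eps(t)-f(t)\|_{L^1(\X)}\le C\eps\int\jb v^qf_0\,dx\,dv
\qquad\text{whenever }\min(t,1/\alpha)\le\eps^{-\gamma}.
\]
\end{theorem}

\begin{theorem}\label{th:low}
There is $c>0$ such that, for small $\eps$ and every $\alpha<1$, some $f_0$ supported in $\{|v|\le1\}$ satisfies
\[
\|f_\eps(1)-f(1)\|_{L^1(\X)}\ge c(1-\alpha)\eps .
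\]
If $1-\alpha\le c$, every $f_0$ supported in $\{|v|\le1\}$ does.
\end{theorem}

\begin{remark}
The hypothesis of \cite{NWL} is $\int\|f_0(x,\cdot)/\M\|_\infty\,dx<\infty$. It implies that all velocity moments are finite. For $\alpha=1$ one has $f_\eps=f$.
\end{remark}

Throughout, $\eps\le\eps_\gamma$ and
\[
T=\eps^{-\gamma-1},\qquad \Lambda=|\log\eps| .
\]
An event is \emph{negligible} if its probability is $O(T^{-10})$. The norm $\|\cdot\|$ of a signed measure is the mass of its variation. The constants $C,c,q$ may change from line to line and may depend on the order $p$ of a moment. The constants $C,c$ may also depend on $\gamma$, but only in Section~\ref{s:mem} and in terms that are $o(\eps)$.

\section{From the particle system to the Boltzmann equation with annihilation}\label{s:conv}

We first describe the two processes to be compared. In Section~\ref{ss:strat} we state the estimates on the memory of the particle system, whose proofs are postponed to Sections~\ref{s:path} and~\ref{s:mem}. The rest of this section deduces the theorems from them.

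\subsection{Exploration of the gas}

We let all obstacles be elastic and account for annihilation by a weight. If $N_t$ is the number of distinct obstacles hit in $[0,t]$, then for bounded $\phi$
\begin{equation}\label{eq:weight}
\int_{\R^6}\phi\,f_\eps(t)=\E\big[(1-\alpha)^{N_t}\phi(X_t,V_t)\big].
\end{equation}
Since $f_\eps$ and $f$ have mass one on $\X$, it suffices to compare them on $\R^6$.

A \emph{line} is a free trajectory $\ell(t)=c+tw$. It \emph{touches} the path $X$ at time $t$ if $|\ell(t)-X_t|\le\eps$. The \emph{swept set} $S(I)$ consists of the lines that touch $X$ at some time of $I$. The \emph{history} $h_I$ records, during $I$, the velocity of the tagged particle and the motion relative to it of the obstacles hit in $I$. It generates the $\sigma$-algebra $\F_I$, and $\F_t=\F_{[0,t]}$.

By the Mecke formula \cite[Ch.~4]{LP}, the initial lines $\ell_i$ of the obstacles hit in $[0,t]$ have the law
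\begin{equation}\label{eq:Gal}
e^{-\nu(S)}\prod_i\nu(d\ell_i),\qquad S=S([0,t])\setminus S(\{0\}),
\end{equation}
on the finite sets of lines all of which are hit. Given $\F_t$, the other obstacles form a Poisson process of intensity $\nu$ outside $S([0,t])$.

Equivalently, \emph{proposals} $(t,\omega,w)$ arrive at rate $[(V_t-w)\cdot\omega]_+\M(w)\,dt\,d\omega\,dw$. A proposal stands for the line with velocity $w$ and $\ell(t)=X_t+\eps\omega$, and the rate is $\nu$ written in these coordinates.
\begin{itemize}
\item The \emph{true process} rejects a proposal if its line lies in $S([0,t))$, and otherwise collides with it. It also collides with the \emph{known} obstacles, those hit before, whenever it meets them.
\item The \emph{Boltzmann process} accepts every proposal and has no other collisions. Its jump rate is \eqref{eq:k}, and \eqref{eq:weight} holds for it with $f$ in place of $f_\eps$. The components $w_\perp$ orthogonal to $\omega$, which collisions do not change, are standard Gaussians independent of its path.
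\item To \emph{restart} at time $s$ is to continue as the true process after erasing the known obstacles and the swept set.
\end{itemize}
We drive all processes by the same Poisson noise. The true process and its restart at $s$ then agree until the latter touches the line of an obstacle known at time $s$, or accepts a line of $S([0,s])$.

For a function $F\ge0$ of a line, the compensator and the exponential supermartingale of the accepted proposals give
\begin{equation}\label{eq:comp}
\E\sum_iF(\ell_i)=\E\int_SF\,d\nu,\qquad
\E\exp\Big(\sum_iF(\ell_i)-\int_S(e^F-1)\,d\nu\Big)\le1 .
\end{equation}
All of this remains true if the process starts with finitely many known obstacles and an excluded set larger than $S(\{0\})$.

We speak of \emph{equilibrium} when $V_0$ has law $\M$. By Liouville's theorem and conservation of energy, $\M(v)\,dv$ times \eqref{eq:Gal} is unchanged when initial data are replaced by final data. So in equilibrium the system seen from the tagged particle is stationary and reversible, and it can also be explored backwards in time.

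Stationarity bounds the speeds. Divide $[0,5T]$ into short intervals and count only the first collision in each. By Fatou's lemma, the expected number of collisions with an incoming speed above $\Lambda/2$ is at most $CTe^{-\Lambda^2/10}$. Hence
\begin{equation}\label{eq:speed}
\begin{gathered}
\text{in equilibrium, outside a negligible event, the tagged particle}\\
\text{and the obstacles it hits have speeds at most $\Lambda$ on $[0,5T]$.}
\end{gathered}
\end{equation}

For the true or the Boltzmann process put $H_t=1+|V_0|^2+\sum_{i\le N_t}(1+|w_i|^2)$, where $w_i$ are the initial velocities of the obstacles hit. By conservation of energy, $H_t$ bounds the squared speeds of the tagged particle and of these obstacles. New obstacles arrive at rate at most $C\sqrt{H_t}\jb w\M(w)\,dw$, so $\frac d{dt}\E H_t^p\le C\,\E H_t^{p-1/2}$. Thus, for stopping times $s$,
\begin{equation}\label{eq:H}
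\E[H_{s+t}^p\mid\F_s]\le C(H_s+t^2)^p .
\end{equation}
In a collision $|v'|^2=|v|^2-(v\cdot\omega)^2+(w\cdot\omega)^2$. So the Boltzmann generator applied to $|v|^p$, $p\ge2$, is at most $C-c|v|^{p+1}$. Then $m(t)=\E|V_t|^p$ satisfies $m'\le C-cm^{1+1/p}$, whence
\begin{equation}\label{eq:down}
\sup_v\E_v|V_{1/2}|^p\le C\qquad\text{for the Boltzmann process.}
\end{equation}

\subsection{Strategy}\label{ss:strat}

The geometry enters through one lemma.

\begin{lemma}\label{lem:geo}
Let the path $X$ have speed at most $\bar v$, where $\bar v\ge1$. Let $u\ge0$, $r\ge\eps$, $y\in\R^3$, and write $S_{\le s}$ and $S_{\ge s}$ for the sets swept before and after $s$. Then
\begin{align}
\int_{S_{\le s}}\mathbf 1_{\{|\ell(s+u)-y|\le r\}}\jb w^p\,d\nu&\le C\bar v\,\frac{r^3}{(r+u)^2},\label{eq:ga}\\
\int_{S_{\le s}\cap S_{\ge s+u}}\jb w^p\,d\nu&\le C\bar v^2\frac{\eps^2}{\eps+u}.\label{eq:gb}
\end{align}
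Next let $X$ be any Lipschitz path, with length $\mathsf L(u)$ on $[0,u]$. Let $\ell$ be a line with $\ell(0)=X_0+\eps\omega$, with fixed $w\cdot\omega$ and standard Gaussian $w_\perp$. The probability that $\ell$ touches $X$ at some time $u\ge u_0$ is at most
\begin{equation}\label{eq:gc}
C\eps\sum_{j\ge0}(2^ju_0)^{-2}\big(\eps+\mathsf L(2^{j+1}u_0)\big).
\end{equation}
\end{lemma}

Let $0=t_0<t_1<\cdots$ be the initial time and the collision times of the Boltzmann process. Flight $j$ \emph{aims at} a line if the line touches the straight continuation $X_{t_j}+(t-t_j)V_{t_j}$, $t>t_j$. Let $\zeta$ be the first $t_j$ at which the proposed line lies in $S([0,t_j))$, or flight $j$ aims at the outgoing line of an earlier obstacle. The true process and the Boltzmann process agree before $\zeta$.

\begin{proposition}[Pathologies on short times]\label{p:short}
Start the Boltzmann process with velocity $v$, and let $\tau$ be a stopping time. Then
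\[
\E[H_\zeta^p\mathbf 1_{\{\zeta\le\tau\}}]\le C\eps\,\E[(1+\tau)H_\tau^q].
\]
For a fixed line with velocity $w$, the probability that a flight $j\ge1$ with $t_j\le\tau$ aims at it is at most
$C\eps\jb w^q(1+|v-w|^{-1})\,\E[(1+\tau)H_\tau^q]$.
\end{proposition}

Let $P_t^\eps(v)$ and $P_t(v)$ be the laws of the increment $(y,v',z)=(X_t-X_0,V_t,N_t)$ for the true and the Boltzmann process started with velocity $v$. Put $\|m\|_p=\int(1+|y|+|v'|+z)^p\,d|m|$. Proposition~\ref{p:short}, together with \eqref{eq:H} applied at time $\zeta$, gives
\begin{equation}\label{eq:one}
\|P^\eps_t(v)-P_t(v)\|_p\le C\eps\jb v^q,\qquad t\le1 .
\end{equation}

The next estimate gains a second power of $\eps$, and it concerns the whole future.

\begin{proposition}[Forgetting the remote past]\label{p:forget}
In equilibrium let $u=0$ or $u\ge1$, let $0\le s\le s+u\le5T$, and let $h=h_{[s+u,5T]}$. Then
\[
\E\big\|\Law(h\mid\F_{s+u})-\Law(h\mid\F_{[s,s+u]})\big\|\le C\Lambda^3\eps^2/(1+u).
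\]
The probability that an obstacle is hit both in $[0,s]$ and in $[s,5T]$ is at most $C\Lambda^3\eps^2$.
\end{proposition}

We prove Theorem~\ref{th:main} by induction on an integer time $n\le T$. The induction hypothesis is used only in the following weak form.

\medskip\noindent
$(I_n)$\quad For $X_0=0$, $V_0\sim\M$ and all integers $s<n$, the laws of $(X_s,V_s)$ for the true and the Boltzmann process differ by at most $\eps^{1/2}$.

\begin{proposition}[Loss of memory]\label{p:mix}
Assume $(I_n)$. In equilibrium, for $s\le n$ and $\eps^{-1/8}\le L\le n$,
\[
\E\big\|\Law(h_{[s+L,s+L+1]}\mid\F_s)-\Law(h_{[0,1]})\big\|\le\eps^{7/4}/L .
\]
\end{proposition}

\subsection{The restarted chain}

Kernels such as $P_t$ are composed by adding the components $y$ and $z$. They act on functions by
\[
K\phi(x,v)=\int(1-\alpha)^z\phi(x+y,v')\,K(v;dy\,dv'\,dz).
\]
Put $Q_{1/2}(v)=P^\eps_{1/2}(v)$ if $|v|\le\Lambda$. Put $Q_{1/2}(v)=P_{1/2}(v)$ if $|v|>\Lambda$, and also on the null set where $P^\eps_{1/2}$ is undefined. Set $Q=Q_{1/2}Q_{1/2}$ and $P=P_1$.

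Let $\varpi$ be the uniform law on the unit ball. Let $\psi$ be a radial probability density supported in the unit ball, with $\sqrt\psi$ smooth. The Fisher information satisfies $\|\nabla g\|_1^2\le\mathcal I(g)$ and Stam's inequality $\mathcal I(\psi^{*m})\le\mathcal I(\psi)/m$ \cite{St}. Splitting the convolution into several factors, and using $\|g\|_\infty\le\|\partial_1\partial_2\partial_3g\|_1$, we get
\begin{equation}\label{eq:psi}
\|\nabla^i\psi^{*m}\|_1\le Cm^{-i/2}\quad(i\le3),\qquad\|\psi^{*m}\|_\infty\le Cm^{-3/2}.
\end{equation}

\begin{lemma}\label{lem:split}
There is an absolute $\delta\in(0,\frac12]$ such that, for $K\in\{P,Q\}$, we have $K=\delta K_{\rm h}+(1-\delta)K_{\rm t}$ with probability kernels that commute with $(v,y,v')\mapsto-(v,y,v')$ and satisfy the following.
\begin{enumerate}
\item[(i)] Under $K_{\rm h}(v)$ the increment is $(y_0+y_1,v',z_0+2)$, where $(y_0,z_0)$, $y_1\sim\psi$ and $v'\sim\varpi$ are independent.
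\item[(ii)] Both kernels have $\|\cdot\|_p\le C\jb v^{2p}$, and their moments in $v'$ are bounded uniformly in $v$.
\item[(iii)] The versions for $P$ and $Q$ of $K_{\rm h}(v)$, of $K_{\rm t}(v)$ and of the law of $(y_0,z_0)$ differ by at most $C\eps\jb v^q$ in $\|\cdot\|_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:down} and \eqref{eq:one}, the moments in $v'$ of $K_{1/2}(v)$ are bounded uniformly in $v$. Choose an absolute $R\ge1$ such that $K_{1/2}(v;|v'|\le R)\ge\frac12$ for all $v$.

For $|v|\le R$, consider histories on $[0,\frac12]$ with $|y|\le1$, $|v'|\le1$ and exactly two collisions, at times in $[0.1,0.2]$ and $[0.3,0.4]$. The intermediate velocity is an affine function of $y$, of size at most $R'=10(R+2)$. Require $|w_\perp|\in[10R',11R']$ for both obstacles.

Their incoming and outgoing lines do not touch the adjacent flight again, by convexity. They are too fast to touch the other flights. So the true density of these histories is at least their Boltzmann density. As $k$ is bounded below on bounded sets, we obtain $K_{1/2}(v)\ge2\delta\,\psi\otimes\varpi\otimes\delta_{\{z=2\}}$ for $|v|\le R$.

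Now let $(y_0,z_0)$ be the increment under $K_{1/2}(v)$ conditioned on $|v'|\le R$, and define $K_{\rm h}$ by (i). Then $K\ge\delta K_{\rm h}$, which defines $K_{\rm t}$. The bounds follow from \eqref{eq:H} and \eqref{eq:one}.
\end{proof}

Each step of either chain is thus decided by an independent coin, which shows heads with probability $\delta$. We call the variables $y_1$ \emph{bumps}.

\begin{proposition}\label{p:chain}
For $|\phi|\le1$ and all $n$, $\ |Q^n\phi-P^n\phi|(x,v)\le C\eps\jb v^q$.
\end{proposition}

\begin{proof}
Fix the coins, and let $m$ be the number of heads. Cutting after each head divides the steps into cycles of lengths $l_0,\dots,l_m$. With the bumps removed, the increments $(y,z)$ of the cycles are independent of one another and of the bumps. The final velocity belongs to the last cycle.

We replace the $Q$-cycles by $P$-cycles one at a time. The first and last cycles cost $C\eps(l_0+l_m)\jb v^q$, whose mean over the coins is at most $C\eps\jb v^q$.

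An interior cycle starts from $\varpi$. Let $\Delta$ be the difference of its two laws. It has mass zero and is invariant under $y\mapsto-y$. Telescoping over the steps and using Lemma~\ref{lem:split} gives $\int(1+|y|^2+z)\,d|\Delta|\le C\eps l_i^3$. The replacement costs $\int(1-\alpha)^zG(y)\,d\Delta$, where $G$ is the average over everything else. Because of the $m$ bumps and \eqref{eq:psi},
\[
|G|\le(1-\alpha)^{2m},\qquad|\nabla^2G|\le C/m .
\]
Expand $G$ at $0$. The linear term vanishes by symmetry. The constant term is $G(0)\int((1-\alpha)^z-1)\,d\Delta$, and $\alpha(1-\alpha)^{2m}\le1/m$. So the cost is at most $C\eps l_i^3/m$.

Finally $\E[m^{-1}\sum_{0<i<m}l_i^3]\le C$, since the lengths have geometric tails and $m\ge\delta n/2$ except with probability $e^{-cn}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

By translation invariance we may take $X_0=0$. Fix $\phi$ with $|\phi|\le1$, and write $W_t=(1-\alpha)^{N_t}$ and $Z_t=(X_t,V_t)$.

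\medskip\noindent\emph{Step 1: initial velocity dominated by $\M$, integer times.}
Let $\E$ be the equilibrium expectation and $0\le g\le1$. Assuming $(I_n)$, we show that
\begin{equation}\label{eq:goal}
\big|\E\big[g(V_0)\big(W_n\phi(Z_n)-Q^n\phi(Z_0)\big)\big]\big|\le C\Lambda^2\eps^{5/4}.
\end{equation}
By Proposition~\ref{p:chain}, the same expression with $P^n$ in place of $Q^n$ is then at most $C_0\eps$, with $C_0$ absolute. Taking $\alpha=0$ and $g=1$ gives $(I_{n+1})$. Since $(I_1)$ is trivial, the bound $C_0\eps$ follows for all $n\le T$.

Put $\phi_m=Q^m\phi$ and
\[
\Delta_j=\Law\big((X_{j+1}-X_j,V_{j+1},N_{j+1}-N_j)\mid\F_j\big)-Q(V_j).
\]
Proposition~\ref{p:forget} with $u=0$, applied at times $j$ and $j+\frac12$, gives $\E\|\Delta_j\|\le C\Lambda^3\eps^2$. By H\"older's inequality, stationarity and \eqref{eq:H}, it follows that $\E\|\Delta_j\|_p\le C\eps^{7/4}$. The expectation in \eqref{eq:goal} equals $\sum_{j<n}D_j$, where, with $m=n-j-1$,
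\[
D_j=\E\Big[g(V_0)W_j\int(1-\alpha)^z\phi_m(X_j+y,v')\,d\Delta_j\Big].
\]

We expand $\phi_m$ according to the step $b$ of the first head, which has probability $p_b=\delta(1-\delta)^{b-1}$. Let $(Y_b,z_b)$ be the increment over these $b$ steps, without the bump. Then
\[
\phi_m(x,v)=\sum_{b\le m}p_b\,\E_v\big[(1-\alpha)^{z_b}\rho_{m-b}(x+Y_b)\big]+O((1-\delta)^m),
\]
where $\rho_l(x)=\int\phi_l(x+y,v)\,\psi(y)\,dy\,\varpi(dv)$. Conditioning on the coins and using \eqref{eq:psi} gives $|\nabla^i\rho_l|\le C(1+l)^{-i/2}e^{-c\alpha l}$ for $i\le2$. Therefore
\begin{equation}\label{eq:rho}
|\nabla\rho_l|\le C,\qquad|\nabla^2\rho_l|+\alpha|\nabla\rho_l|+\alpha|\rho_l|\le C/(1+l).
\end{equation}
Also $\E_v[z_b+|Y_b|^2]\le Cb^2\jb v^4$. Expand $\rho_{m-b}$ at $X_j$. The constant term drops out because $\Delta_j$ has mass zero, and we obtain
\begin{equation}\label{eq:Dj}
D_j=\sum_{b\le m}p_b\,\E\big[g(V_0)W_j\nabla\rho_{m-b}(X_j)\cdot G_{j,b}\big]+O\Big(\frac{\eps^{7/4}}{1+m}\Big).
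\end{equation}
Here $\Gamma_b(y,v')=y+\E_{v'}Y_b$ and
\[
G_{j,b}=\Gamma_b(X_{j+1}-X_j,V_{j+1})-\int\Gamma_b\,dQ(V_j).
\]

The variable $G_{j,b}$ depends only on $h_{[j,j+1]}$. It is odd under the reflection of all positions and velocities, so it has mean zero. It is at most $Cb\Lambda^2$ outside a negligible event, and $\E[G_{j,b}\mid\F_j]=\int\Gamma_b\,d\Delta_j$ has $L^1$ norm at most $Cb\eps^{7/4}$. We use this last bound when $j-i\le\eps^{-1/8}$, and Proposition~\ref{p:mix} otherwise, to get
\begin{equation}\label{eq:G}
\E\big|\E[G_{j,b}\mid\F_i]\big|\le Cb\,\eps^{3/2}/(1+j-i),\qquad0\le i\le j .
\end{equation}

Let $l=m-b$ and $\Phi_i=g(V_0)W_i\nabla\rho_l(X_i)$, which is $\F_i$-measurable and bounded. By \eqref{eq:rho} and \eqref{eq:H}, outside a negligible event,
\[
|\Phi_{i+1}-\Phi_i|\le C\,\frac{|X_{i+1}-X_i|+N_{i+1}-N_i}{1+l}\le\frac{C\eps^{-1/4}}{1+l}.
\]
Write $\Phi_j=\Phi_0+\sum_{i<j}(\Phi_{i+1}-\Phi_i)$ and apply \eqref{eq:G} to each term. The negligible events contribute $O(bT^{-4})$ in total, by the Cauchy--Schwarz inequality. Thus
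\[
|\E[\Phi_j\cdot G_{j,b}]|\le Cb\,\Lambda\eps^{5/4}\Big(\frac1{1+j}+\frac1{1+l}\Big).
\]
Insert this in \eqref{eq:Dj} and sum over $b$ and $j$. Since $\log n\le C\Lambda$, we obtain \eqref{eq:goal}.

\medskip\noindent\emph{Step 2: real times.}
For $t\le T$ and $n=\lfloor t\rfloor$, Proposition~\ref{p:forget} and \eqref{eq:one} allow us to replace $W_t\phi(Z_t)$ by $W_nP_{t-n}\phi(Z_n)$ at a cost $C\eps$. So the error is at most $C\eps$ for all $t\le T$ whenever the law of $V_0$ is bounded by an absolute multiple of $\M$.

\medskip\noindent\emph{Step 3: arbitrary initial velocity $v$.}
Take $R$ as in Lemma~\ref{lem:split}. Let $\sigma$ be the first collision time of the Boltzmann process with $|V_{\sigma-}|\le R$ and $R+1\le|V_\sigma|\le R+2$. By \eqref{eq:down}, $\sigma$ has exponential tails uniformly in $v$. So by \eqref{eq:H} the moments of $H_{\sigma+1}$ are polynomial in $\jb v$. Given $\sigma$ and the history strictly before it, the law of $V_\sigma$ is at most $C\M$, by \eqref{eq:k}.

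Consider the hybrid process, which is the Boltzmann process up to $\sigma$ and is restarted at $\sigma$. Apply Step 2 conditionally, from time $\sigma$ on. It shows that \eqref{eq:weight} for the hybrid process and for the Boltzmann process differ by at most $C\eps$.

The hybrid process agrees with the true process on $[0,T]$ unless one of three things happens.
\begin{itemize}
\item We have $\zeta\le\sigma+1$. This has probability at most $C\eps\jb v^q$, by Proposition~\ref{p:short}.
\item After time $\sigma+1$ the hybrid path touches the outgoing line of one of the first $N_\sigma$ obstacles. Their components $w_\perp$ are independent of this path. Its restarted part has conditional mean length at most $Cu$ in time $u$. So \eqref{eq:gc} with $u_0=1$ bounds the probability by $C\eps\,\E H_\sigma^{3/2}$.
\item After time $\sigma+1$ the hybrid process accepts a line of $S([0,\sigma])$. By \eqref{eq:comp}, \eqref{eq:speed} and \eqref{eq:gb}, this has probability at most $C\Lambda^2\eps^2\jb v^q$.
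\end{itemize}
Integrating against $f_0$ proves the theorem for $t\le T$.

\medskip\noindent\emph{Step 4: $t>T$ and $\alpha\ge\eps^\gamma$.}
Since $\lambda\ge c>0$, the mass of $f(T)$ on $\R^6$ is at most $e^{-c\alpha T}\le e^{-c/\eps}$. By Step 3, the mass of $f_\eps(T)$ on $\R^6$ is at most $C\eps\int\jb v^qf_0$. Both masses are nonincreasing in time, which completes the proof. \qed

\subsection{Proof of Theorem \ref{th:low}}

Start from $(0,v)$ with $|v|\le1$. The event $N_1=0$ has the same probability for both processes. A history with one obstacle has exactly one collision, say at time $s$ with outgoing velocity $v'$. Its true density is its Boltzmann density multiplied by
\[
\exp\nu\big(S([0,s])\cap S([s,1])\setminus S(\{s\})\big).
\]
Take $s\in[\frac14,\frac34]$, $2\le|v'|\le3$ and $|w-\frac12(v+v')|\le\frac1{100}$. In the frame moving with $w$ the path almost retraces itself. Hence the set above contains every line of velocity $w$ with
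\[
\Big|\ell(s)-X_s-2\eps\,\frac{v'-w}{|v'-w|}\Big|\le\frac\eps2 ,
\]
and its $\nu$-measure is at least $c\eps$. So the true probability of $N_1=1$ exceeds the Boltzmann one by at least $c\eps$.

With \eqref{eq:one}, the surviving masses therefore differ by at least $c(1-\alpha)\eps-C(1-\alpha)^2\eps$. This proves the second assertion.

For the first, the histories with $N_1\le1$ end in the Lebesgue null set $\{(sv+(1-s)v',v'):s\in[0,1],\,v'\in\R^3\}$. The Boltzmann histories with $N_1\ge2$ have an absolutely continuous endpoint and do not charge this set. So for the datum $\delta_{(0,v)}$ the error is at least $c(1-\alpha)\eps$. Take $v$ to be a Lebesgue point of the kernels, and $f_0$ uniform on a small ball around $(0,v)$. Weak lower semicontinuity of the norm concludes the proof. \qed

\section{Control of the pathologies: proof of Propositions \ref{p:short} and \ref{p:forget}}\label{s:path}

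\subsection{Proof of Lemma \ref{lem:geo}}

Consider the lines with $m-1\le|w|<m$, and put $\tau=\eps/(\bar v+m)$. A line of $S_{\le s}$ is within $2\eps$ of the path at one of the times $s-i\tau$, $i\ge0$. For given $i$ and $w$, this confines $c$ to a ball of radius $2\eps$. The condition $|\ell(s+u)-y|\le r$ then confines $w$ to a ball of radius $3r/(u+i\tau)$. So these lines contribute to \eqref{eq:ga} at most
\[
Ce^{-m^2/4}\,\eps\sum_{i\ge0}\frac{r^3}{(r+u+i\tau)^3}\le Ce^{-m^2/4}(\bar v+m)\frac{r^3}{(r+u)^2}.
\]
Summing over $m$ gives \eqref{eq:ga}. For \eqref{eq:gb}, apply the last bound with $r=2\eps$ at the times $s+u+j\tau$, with $y$ the position of the path, and sum over $j\ge0$ and $m$.

For \eqref{eq:gc}, suppose $\ell$ touches $X$ at a time $u\in[a,2a]$. Then $w$ is within $\eps/a$ of the curve $u\mapsto(X_u-\ell(0))/u$, whose length on $[a,2a]$ is at most $C(\eps+\mathsf L(2a))/a$. The projection of this neighbourhood on $\omega^\perp$ has area at most $C\eps(\eps+\mathsf L(2a))/a^2$. Sum over $a=2^ju_0$. \qed

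\subsection{Proof of Proposition \ref{p:short}}

Let $V$ be the current velocity. We have $|v'|^2\le|V|^2+(v'\cdot\omega)^2$. So by \eqref{eq:k}, the rate of jumps to $dv'$, weighted by the $p$-th power of the new value of $H$, is at most
\[
CH^p\jb{v'}^{2p}e^{-(|v'|^2-|V|^2)_+/2}\,|V-v'|^{-1}\,dv' .
\]
This measure has two properties.
\begin{enumerate}
\item[(a)] It integrates $|v'-w|^{-1}$ to at most $CH^q$, uniformly in $w$.
\item[(b)] A cone of apex $w$ and aperture $\vartheta$ has measure at most $C(H+|w|^2)^q\vartheta^{6/5}$. This follows from H\"older's inequality with exponents $\frac52$ and $\frac53$.
\end{enumerate}

Fix a line $\ell$ with velocity $w$, and let $d(t)=|X_t-\ell(t)|$. A flight starting at time $t$ aims at $\ell$ only if its velocity lies in a cone of apex $w$ and aperture $C\min(1,\eps/d(t))$. During a flight with velocity $V$,
\[
\int\min(1,\eps/d(t))^{6/5}\,dt\le C\eps/|V-w| .
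\]
By (b), the probability in the second assertion is therefore at most
\[
C\eps\jb w^q\,\E\sum_{j\ge0:\,t_j\le\tau}H_{t_j}^q\,|V_{t_j}-w|^{-1}.
\]
Replacing the sum over $j\ge1$ by its compensator and using (a) proves that assertion.

For the first assertion, apply the same argument to the outgoing line of each obstacle $i$, from time $t_i$ on. Its velocity satisfies $|w_i'|^2\le H$. So the flights that aim at earlier obstacles contribute at most
\[
C\eps\,\E\sum_{j\ge1:\,t_j\le\tau}H_{t_j}^q\sum_{1\le i\le j}|V_{t_j}-w_i'|^{-1}.
\]
There are at most $H_{t_j}$ terms with $i<j$, and they are handled by (a). For $i=j$, the quantity $|V_{t_j}-w_j'|$ equals the incoming relative speed, which cancels against the collision rate.

Finally, the proposals made during flight $j$ correspond to distinct lines. By \eqref{eq:gb} with $u=0$, those already swept have total weighted rate at most $C\eps H_{t_j}^{p+1}$. Summing over $t_j\le\tau$ completes the proof. \qed

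\subsection{Proof of Proposition \ref{p:forget}}

Condition on $\F_{[s,s+u]}$. The obstacles not hit in $[s,s+u]$ form a Poisson process $\eta$ of lines outside $S_0=S([s,s+u])$. Let $S_-(\eta)$ and $S_+(\eta)$ be the sets swept in $[0,s]$ and in $[s+u,5T]$. The past depends only on the points of $\eta$ in $S_-(\eta)$, and the future only on those in $S_+(\eta)$.

Let $\eta'$ be an independent copy of $\eta$. Let $\eta''$ equal $\eta$ on $S_-(\eta)$ and $\eta'$ elsewhere. Exploring backwards shows that $\eta''$ has the law of $\eta$, and it has the same past as $\eta$. It has the same future as $\eta'$ unless $\eta$ or $\eta'$ has a point in
\[
B=S_-(\eta)\cap S_+(\eta')\setminus S_0 .
\]
If neither has such a point and $u=0$, no obstacle of $\eta''$ is hit on both sides of $s$. By \eqref{eq:comp}, the expected number of such points is $2\,\E\nu(B)$. It remains to bound this quantity.

Join the past of $\eta$ to the future of $\eta'$. By \eqref{eq:speed} the resulting path has speed at most $\Lambda$ outside a negligible event. That event contributes $O(T^{-4})$, because $\nu(B)\le C\int_0^s\jb{V_t}\,dt$. For $u\ge1$ we conclude by \eqref{eq:gb}.

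For $u=0$, let $u_1$ be the distance from $s$ to the nearest collision time of the joined path. Then $\mathbb P(u_1\le r)\le Cr$. By convexity, a line of $B$ must touch the path at some time outside $(s-u_1,s+u_1)$. So \eqref{eq:gb} gives
\[
\E\nu(B)\le C\Lambda^2\eps^2\,\E(\eps+u_1)^{-1}+O(T^{-4})\le C\Lambda^3\eps^2 .\qed
\]

\section{Loss of memory: proof of Proposition \ref{p:mix}}\label{s:mem}

Let $u\ge1$ with $u+1<n$, and condition the equilibrium process on its history in $[-u,0]$, with $X_0=0$. The known obstacles are those hit in this interval, and the known lines are their present free trajectories. Let $\Pi$ be the equilibrium law of a history of length $u$. The proposition will follow from a minorization.

\begin{lemma}\label{lem:Doe}
Assume $(I_n)$. For every history $h$ on $[-u,0]$ outside a negligible set, there is a measure $\Pi_h\le\Pi$ of mass at least $\frac34$ such that
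\[
\Law(h_{[1,1+u]}\mid h)\ge\eps^{1/20}\,\Pi_h .
\]
\end{lemma}

We first describe the histories to which it applies, then show how the tagged particle escapes from the known obstacles.

\subsection{Good histories}

\begin{lemma}\label{lem:good}
Outside a negligible event the following hold.
\begin{enumerate}
\item[(G1)] The tagged particle and the known obstacles have speeds at most $\Lambda$ on $[-u,0]$.
\item[(G2)] For some $a\le\frac1{200}$, the number $k$ of known obstacles within distance $\eps^a$ of the origin satisfies $k\le C$ and $(k+1)a\le\frac1{50}$.
\item[(G3)] For each $t\in[0,5T]$, every ball of radius $\Lambda^3\sqrt{1+t}$ contains at most $\Lambda^{11}$ known lines at time $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(G1) is \eqref{eq:speed}. For the others we work on (G1) and use the exponential bound in \eqref{eq:comp} for the backward exploration.

Let $a_i=2^{-i}/100$ for $1\le i\le J$, where $J=\lceil4000(\gamma+1)\rceil$. Let $k_i$ be the number of known obstacles within distance $\eps^{a_i}$. Take
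\[
F(\ell)=\frac\Lambda4\sum_{i\le J}a_i\mathbf 1_{\{|\ell(0)|\le\eps^{a_i}\}} .
\]
If $i$ is the first index with $|\ell(0)|\le\eps^{a_i}$, then $e^{F(\ell)}\le\eps^{-a_i/2}$. By \eqref{eq:ga}, $\int_S(e^F-1)\,d\nu\le C\Lambda\sum_i\eps^{a_i/2}\le1$. Outside a negligible event, the sum of $F$ over the known lines is thus at most $10\log T$, that is,
\[
\sum_{i\le J}a_ik_i\le40(\gamma+1).
\]
Some $i$ therefore has $a_ik_i\le\frac1{100}$, and then $k_i\le2^J$. This proves (G2).

By \eqref{eq:ga}, the swept lines which lie at time $t$ in a given ball of radius $2\Lambda^3\sqrt{1+t}$ have measure at most $C\Lambda^{10}$. With $F$ their indicator, more than $\Lambda^{11}$ of them are known lines with probability at most $\exp(C\Lambda^{10}-\Lambda^{11})$. It suffices to consider integer times and centres in $\mathbb Z^3$ within distance $C\Lambda T$ of the origin. A union bound gives (G3).
\end{proof}

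Property (G2) is what makes the escape affordable. We shall spend about $\eps^a$ in probability on each of the $k$ obstacles, and the pigeonhole argument has found a scale at which the total is a small power of $\eps$.

\subsection{Escape from a cluster}

A \emph{cluster} consists of the tagged particle and between $1$ and $k$ obstacles. Its \emph{internal energy} $E$ is its kinetic energy in the frame of its centre of mass $\bar x$. Put $\varphi=1/\Lambda$.

In an isolated cluster, $I=\frac12\sum|x_i-\bar x|^2$ satisfies $\ddot I\ge2E$, because collisions increase $\dot I$. Hence $\max(I(0),I(\theta))\ge E\theta^2/4$. Since $I\le\frac12\sum|x_i-X|^2$, we obtain the following.
\begin{equation}\label{eq:vir}
\begin{gathered}
\text{If $E\ge\varphi^4$, then at one end of any time interval of length $\theta$,}\\
\text{some obstacle of the cluster is at distance at least $\Lambda^{-3}\theta$ from $X$.}
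\end{gathered}
\end{equation}
A colder cluster can be heated without gaining a member.

\begin{lemma}[Grazing collision]\label{lem:graze}
Let a cluster have internal energy $E_0\le\varphi^4$, and let $e$ be the unit vector from $X$ to one of its obstacles. Suppose that a further obstacle hits the tagged particle at time $0$, with
\begin{equation}\label{eq:adm}
|V-w|\ge1,\qquad\varphi\le(V-w)\cdot\omega\le2\varphi,\qquad\omega\cdot e\ge-2\varphi,
\end{equation}
and that no other obstacle intervenes. Then the new obstacle is at distance at least $t/4-\eps$ from $X_t$ for all $t\ge0$. From time $9\eps$ on, the cluster is isolated and has internal energy at least $\varphi^4$.
\end{lemma}

\begin{proof}
Work in the initial centre of mass frame of the cluster. The new obstacle has initial velocity $w_0$, with $U=|w_0|\ge\frac12$ and $w_0\cdot\omega\ge-3\varphi$. Write the momentum it has received up to time $t$ as $p=\int\omega(s)\,dJ(s)$, where $dJ\ge0$ and $\omega(s)$ is the contact normal. Put $A=\int|\omega(s)-\omega|\,dJ(s)$, so that $J\le|p|+A$.

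Its position relative to the tagged particle is $\eps\omega+tw_0+\int_0^t(p-V)\,ds$. Suppose that $|p|+|V|\le U/2$ up to time $t$. Then its distance from $X_t$ is at least $Ut/2-\eps$. At a collision at time $t$ we have $|\omega(t)-\omega|\le3Ut/(2\eps)$ and
\[
w_0\cdot\omega(t)\ge-3\varphi+\frac{U^2t}{2\eps}\ge-3\varphi+\frac U3|\omega(t)-\omega| .
\]
Let $\mathcal E$ be the kinetic energy of the cluster in our frame. Conservation of energy reads $\mathcal E+\frac12|p|^2+w_0\cdot p=E_0$. Therefore
\[
\mathcal E+\tfrac12|p|^2+\tfrac U3A\le E_0+3\varphi(|p|+A),
\qquad\text{and so}\qquad
\mathcal E+\tfrac14|p|^2+\tfrac17A\le10\varphi^2 .
\]
In particular $|p|,|V|\le7\varphi$, so the supposition propagates from each collision to the next. This proves the distance bound. The new obstacle has no collision after time $8\eps$.

The first impulse is at least $\varphi$, so $p\cdot\omega\ge J-A\ge\varphi/2$. At time $9\eps$ the centre of mass velocity of the cluster thus has $\omega$-component at most $-\varphi/(2(k+1))$.

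Up to time $9\eps$, the obstacle in direction $e$ moves by at most $C\varphi\eps$ relative to $X$. All its impulses therefore point within $C\varphi$ of $e$, and their total size is at most $C\varphi$. By \eqref{eq:adm}, the $\omega$-component of its velocity is at least $-C\varphi^2$. Comparing the two components shows that the internal energy is at least $c\varphi^2\ge\varphi^4$.
\end{proof}

\begin{lemma}[Escape]\label{lem:esc}
Let the history satisfy (G1) and (G2), and put $\theta_j=\eps^a\Lambda^{-3-6j}$. There is an event of conditional probability at least $\eps^{ak}\Lambda^{-C}$ on which, at a stopping time $s_*\le\frac12$, all obstacles met so far are at distance at least $\Lambda^3\theta_k$ from the tagged particle. On this event all their speeds and that of the tagged particle remain at most $\Lambda^2$, and at most $2k$ of the known lines at time $s_*$ are new.
\end{lemma}

\begin{proof}
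We proceed in stages $j=0,\dots,k-1$, the $j$-th lasting at most $3\theta_j$. At its starting time $s$ there is a cluster with $k-j$ obstacles, and all other known obstacles are at distance at least $\Lambda^3\theta_j$. For $j=0$ this is (G2).

In each stage we allow at most one new obstacle, of speed at most $3$. By conservation of energy all speeds remain at most $C\Lambda\le\Lambda^2$. So the obstacles outside the cluster stay at distance at least $\Lambda^3\theta_j/2$ during the stage. Proposals arrive at rate at most $C\Lambda^2$, so forbidding unwanted ones costs a factor of at most $2$. Note that $\theta_j\ge\eps^{1/100}$.

If the internal energy is at least $\varphi^4$, we allow no new obstacle. By \eqref{eq:vir}, at time $s$ or $s+\theta_j$ some member is at distance at least $\Lambda^{-3}\theta_j=\Lambda^3\theta_{j+1}$. We remove it from the cluster and end the stage.

Otherwise we require a proposal in $[s,s+\theta_j]$ with $|w|\le3$ which satisfies \eqref{eq:adm}. For fixed $w$, the second condition in \eqref{eq:adm} defines a band of normals of area $2\pi\varphi/|V-w|$. At least half of the band satisfies the third condition, as one sees by pairing $\omega$ with its rotation by $\pi$ about $V-w$. So these proposals have total rate at least $c\theta_j\Lambda^{-4}$.

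Until the proposal arrives, $V$ varies by at most $3\varphi^2$. Thus $(V-w)\cdot\omega$ has been positive since time $s$, and the proposed line has not touched the path since then. In particular these proposals correspond to distinct lines. By \eqref{eq:gb}, those swept before $s$ have total rate at most $C\Lambda^4\eps$. So one of them is accepted with probability at least $c\theta_j\Lambda^{-4}$.

We then wait a time $\theta_j$ and apply \eqref{eq:vir} to the next interval of length $\theta_j$, as Lemma~\ref{lem:graze} permits. This removes one member, and by then the new obstacle is also farther than $\Lambda^3\theta_{j+1}$.

Multiplying the probabilities of the $k$ stages proves the lemma.
\end{proof}

\subsection{Proof of Lemma \ref{lem:Doe}}

Let $h$ satisfy (G1)--(G3), and condition on any outcome of the escape event. Let $v$ be the velocity at time $s_*$. Consider the following \emph{ideal} continuation. At a time $\sigma$ uniform in $[s_*,s_*+\theta_k]$ a collision occurs, with outgoing velocity $v'\sim\M$ and standard Gaussian $w_\perp$. The process is restarted at $\sigma$; call the restarted process $Y$. It is in equilibrium, so its history on $[1,1+u]$ has law $\Pi$.

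By \eqref{eq:k}, $k(v,v')\ge c\Lambda^{-2}\M(v')$ for $|v'|\le\Lambda$. So the true continuation dominates $c\theta_k\Lambda^{-2}$ times the ideal one, restricted to the event that none of the following occurs up to time $1+u$:
\begin{enumerate}
\item[(1)] $Y$ has speed above $\Lambda$;
\item[(2)] the line proposed at $\sigma$, or a line accepted by $Y$, lies in the set swept before $\sigma$;
\item[(3)] $Y$ touches the outgoing line of the collision at $\sigma$;
\item[(4)] $Y$ touches a line known at time $s_*$.
\end{enumerate}
We show that these events have ideal probability $o(1)$, uniformly in the outcome. The lemma then follows by averaging over the escape event, because $\eps^{ak}\Lambda^{-C}\theta_k\ge\eps^{1/50}\Lambda^{-C}$ by (G2).

Event (1) is negligible. By \eqref{eq:gb} and \eqref{eq:comp}, event (2) has probability at most $C\Lambda^6\eps/\theta_k+o(1)$.

From now on we count time from $\sigma$. The first flight of $Y$ does not touch the line in (3), and it lasts at least $\eps^{1/2}$ with probability $1-O(\eps^{1/2})$. Later touches have probability $O(\eps^{1/2})$, by \eqref{eq:gc} with $u_0=\eps^{1/2}$.

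For (4), consider first the times up to $2\Lambda$. By (G3), at most $\Lambda^{11}+2k$ known lines are within reach. They start at distance at least $\theta_k$ and, given $\sigma$, are independent of $Y$. By Proposition~\ref{p:short} we may replace $Y$ by the Boltzmann process at a cost $\Lambda^C\eps$. Its first flight aims at a given line with probability at most $\Lambda^C(\eps/\theta_k)^2$. Its later flights do so with probability at most $\Lambda^C\eps$, again by Proposition~\ref{p:short}. The sum over the lines is $o(1)$.

Now consider a time interval $[s,2s]$, where $s$ is a power of two with $\Lambda\le s\le u+1$. By Proposition~\ref{p:forget} and $(I_n)$, at a cost $2\eps^{1/2}$ we may replace $Y$ on this interval by the Boltzmann process restarted at $s$. Except with probability $e^{-cs}$, the first $s$ steps of the Boltzmann process contain at least $m=\lfloor\delta s/2\rfloor$ heads. On $[s,2s]$ the path is then $\tilde Y_t+\xi$, where $\xi\sim\psi^{*m}$ is independent of $\tilde Y$.

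Outside a negligible event, the speed is at most $\Lambda$ and, by Hoeffding's inequality, $|\xi|\le\Lambda\sqrt s$. If a known line touches the path, it is within $3\eps$ of it at one of $Cs\Lambda^2/\eps$ equally spaced times. At each such time, by (G3), at most $\Lambda^{11}+2k$ known lines are within $2\Lambda\sqrt s$ of $\tilde Y_t$. By \eqref{eq:psi}, each is within $3\eps$ of $\tilde Y_t+\xi$ with probability at most $C\eps^3s^{-3/2}$.

The interval $[s,2s]$ therefore contributes at most $C(\eps^{1/2}+e^{-c\Lambda}+\Lambda^{13}\eps^2)$. There are at most $C\Lambda$ such intervals, so (4) has probability $o(1)$. \qed

\subsection{Proof of Proposition \ref{p:mix}}

Let $m=\lceil\eps^{-1/10}\rceil$ and $u=L/m-1$, so that $u\ge1$ and $u+1<n$. For $0\le i\le m$, let $B_i$ be the history on the interval of length $u$ that starts at $s+i(u+1)$. Then $B_m$ contains $h_{[s+L,s+L+1]}$. Let $\mathcal K(B,\cdot)$ be the conditional law of $B_{i+1}$ given $B_i=B$. It preserves $\Pi$.

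Apply Proposition~\ref{p:forget} once for each block. Up to an error $Cm\Lambda^3\eps^2/(1+u)$, we may replace $B_1,\dots,B_m$ by a Markov chain with kernel $\mathcal K$ which starts from $B_0$ and, given $B_0$, is independent of $\F_s$.

If $B$ and $B'$ both lie outside the negligible set of Lemma~\ref{lem:Doe}, then $\Pi_B$ and $\Pi_{B'}$ share mass at least $\frac12$. So $\mathcal K(B,\cdot)$ and $\mathcal K(B',\cdot)$ share mass at least $\eps^{1/20}/2$. Coupling two stationary copies of the chain with independent starting points gives
\[
\E\|\mathcal K^m(B_0,\cdot)-\Pi\|\le2(1-\eps^{1/20}/2)^m+CmT^{-10}.
\]
The total error is at most $C\Lambda^3\eps^{9/5}/L\le\eps^{7/4}/L$. \qed

\section{Outlook on the long-time behaviour}\label{s:out}

The hydrodynamic scaling of \cite[Section 5]{NWL} takes the density $\eps^{-2}M_\eps$ with $M_\eps\to\infty$, and the time $M_\eps\tau$. The annihilation probability $\alpha_\eps$ may depend on $\eps$. In our units the radius becomes $\eps M_\eps$ and the time becomes $M_\eps^2\tau$.

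Suppose that $M_\eps\le\eps^{-1+a}$ for some $a>0$. Then Theorem~\ref{th:main} applies with $\gamma>2/a$. It bounds the $L^1$ distance to the solution of \eqref{eq:B} with $\mu=M_\eps$ by $C\eps M_\eps\int\jb v^qf_0$, for bounded $\tau$ and any $\alpha_\eps$. Every $L^1$ hydrodynamic limit of the kinetic equation therefore holds for the particle system as well. Since $\eps M_\eps$ is proportional to the volume fraction of the obstacles, this covers every regime in which the volume fraction is polynomially small.

We expect the bound of Theorem~\ref{th:main} to hold for all times also when $\alpha=0$, but we have not proved this. At fixed $\eps$ and $t\to\infty$, clusters of unbounded size occur, and the nested time scales of Lemma~\ref{lem:esc} eventually fall below $\eps$. One would need a more economical way to dismantle large clusters, and one would have to remove the logarithms in \eqref{eq:goal}.

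\end{document}
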